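\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{The topological classification of polynomials\\
with a critical point of high multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, up to topological equivalence, the indecomposable complex
polynomials that have at least three critical values and a critical point of
high multiplicity. Fix $m$, let the degree $n$ be large, and suppose that
some point has local degree at least $n-m$. Then the passport determines the
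topological type, except for two explicit families of passports, each member
of which carries exactly two types. No hypothesis is made on the ramification
over the other critical values. The proof brings reduced decompositions of an
$n$-cycle into a normal form under the Hurwitz action.
\end{abstract}

\tableofcontents

\section{Introduction}

Two complex polynomials are topologically equivalent if they differ by
orientation-preserving homeomorphisms of the source and of the target. The
problem of describing the equivalence classes goes back to L\"uroth, Clebsch
and Hurwitz for simple critical values, and to Thom \cite{Thom} and
Zdravkovska \cite{Zd} in general. Combinatorially, it asks for the orbits of
the braid group on reduced decompositions of an $n$-cycle into arbitrary
factors.

The first invariant is the \emph{passport}. It lists, for each finite critical
value, the partition of the degree given by the local degrees over that value.
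The second is whether the polynomial is \emph{decomposable}, that is, a
composite of two polynomials of degree at least two. With only two critical
values the topological types are plane trees, and a passport usually carries
many of them. With three or more, the computations in small degree
\cite{EHZZ,JZ,LZ} show that the indecomposable polynomials with a given
passport usually form a single type.

The published theorems in this direction restrict the ramification over all,
or all but one, of the critical values. Khovanskii and Zdravkovska \cite{KZ}
bound the total size of the degenerate critical points. Wajnryb \cite{Wa}
allows one arbitrary finite critical value, the others being simple. Liu and
Osserman \cite{LO} assume that every critical value has a single critical
point. If this holds for all critical values but one, the problem concerns the
components of generic isoresidual fibres, which were studied by Chen, Gendron,
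Prado and Tahar \cite{CGPT}.

We allow several critical points, of any orders, over every critical value.
Instead we ask that one critical point account for most of the degree. In
other words, we study the polynomials $z^aQ(z)$ with $\deg Q$ bounded and $a$
large. Our main theorem is the following.

\begin{thmA}
For every $m$ there is an integer $n_0(m)$ with the following property. Let
$(\lambda,\mu_1,\dots,\mu_s)$, with $s\ge2$, be a passport of degree
$n\ge n_0(m)$ in which $\lambda$ has a part of size at least $n-m$.

If the parts of $\lambda$ have a common divisor greater than $1$, then every
polynomial with this passport is decomposable. Otherwise, the indecomposable
polynomials with this passport form exactly two topological types if the parts
of $\lambda$ are pairwise distinct and
\begin{itemize}
\item[\rm(I)] all parts of $\mu_1,\dots,\mu_s$ are odd, or
\item[\rm(II)] all parts of $\lambda$ are odd and each $\mu_i$ has an even
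number of even parts,
\end{itemize}
and they form exactly one topological type in all other cases.
\end{thmA}

The invariants separating the two types are of familiar kinds. In case (II) we
use the splitting of conjugacy classes in the alternating group. In case (I)
we use a sign related to the lifting invariant of Fried and Serre
\cite{Fr,Se}, to Zapponi's invariant of trees \cite{Za}, and to the parity
appearing in \cite{CGPT}. The new content of Theorem~A is that there are no
further invariants. The classification for arbitrary passports is not settled
here, and we do not give an explicit value of $n_0(m)$.

Section~\ref{S:prel} introduces the notation and outlines the proof.
Section~\ref{S:signs} treats decomposable polynomials and the two signs. In
Section~\ref{S:moves} we construct the braids that we use, and in
Section~\ref{S:stars} we obtain a normal form. Section~\ref{S:proof} compares
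normal forms and completes the proof.

\section{Definitions and Preliminaries}\label{S:prel}

\subsection{Cacti and the Hurwitz action}

Permutations act on the right, and $h^u=u^{-1}hu$. For $h\in S_n$, let
$\ind h$ be $n$ minus the number of cycles of $h$. This is the length of $h$
over the set of all transpositions.

\begin{definition}
A \emph{cactus} is a tuple of non-identity elements of $S_n$ whose product is
an $n$-cycle and whose indices sum to $n-1$. A \emph{Hurwitz move} replaces
adjacent entries $(u,v)$ by $(v,u^v)$ or by $(uvu^{-1},u)$. Two cacti are
\emph{equivalent} if they are related by Hurwitz moves and simultaneous
conjugation.
\end{definition}

We use two classical facts, for which see \cite[Chapters 1 and 5]{LZ}. First,
monodromy gives a bijection between topological types of polynomials of degree
$n$ and equivalence classes of cacti, and the passport is the list of cycle
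types of the entries. Second, a polynomial is decomposable if and only if the
entries of its cactus generate an imprimitive group.

Given a cactus $(g,h_1,\dots,h_s)$, form a graph whose vertices are the $n$
points, all cycles of $g$, and the non-trivial cycles of the $h_i$. Join each
cycle to the points that it contains.

\begin{lemma}\label{L:tree}
This graph is a tree. If $u,v$ are adjacent entries, then the cycles of $uv$
are the orbits of $\langle u,v\rangle$.
\end{lemma}

\begin{proof}
The graph is connected and has one more vertex than it has edges. Hence
$\langle u,v\rangle$ has $n-\ind u-\ind v$ orbits. Since the index is
subadditive and the indices sum to $n-1$, we have $\ind(uv)=\ind u+\ind v$.
\end{proof}

\subsection{Branches and stars}

From now on $s\ge2$, and the entry $g$ of type $\lambda$ has a cycle $H$ of
length $a=n-m$, where $a>4m^2$. It is enough to prove Theorem~A for each exact
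value of $m$. We call $H$ the \emph{hub}, and identify it with $\Z/a$ so that
$g$ acts as $x\mapsto x+1$. The other cycles of $g$, including its fixed
points, are \emph{small}. If there are $\ell$ of them, then
\[
 \ind h_1+\dots+\ind h_s=\ell\le m .
\]
So at most $2m$ points are moved by the $h_i$.

Hurwitz moves bring $g$ to the first position, and we keep it there except in
Section~\ref{S:signs}. The index $i$ is the \emph{colour} of $h_i$ and of its
cycles. An entry keeps its colour under Hurwitz moves.

\begin{definition}
Delete the vertex $H$ from the tree. The remaining components that are not
single points are the \emph{branches}. A branch $p$ contains exactly one point
$x_p$ of $H$, its \emph{root}. Its \emph{weight} $\omega_p$ is the number of
its other points.

A cactus is \emph{sorted} if each branch contains cycles of only one colour.
It is a \emph{star} if, moreover, each small cycle contains exactly one point
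moved by the $h_i$.
\end{definition}

Hurwitz moves among the $h_i$ change neither the point set of a branch nor the
colours occurring in it. In a sorted cactus the $h_i$ have disjoint supports,
so we may reorder them freely. We write $B$ for the set of branches and call
$x=(x_p)_{p\in B}$ the \emph{position vector}. We write $\one_F$ for the
indicator vector of $F\subseteq B$, and $\chi_i$ for that of the set of
branches of colour $i$. Conjugation by $g$ adds $\one_B$ to $x$. Conjugations
that only rotate small cycles will be made without comment.

In a star, a branch $p$ consists of one cycle $(x_p,u_1,\dots,u_{r_p-1})$ and
the small cycles through $u_1,\dots,u_{r_p-1}$. We say that these small cycles
occupy the \emph{slots} $1,\dots,r_p-1$ of $p$. There are $\ell$ slots in
total. The resulting bijection $\alpha$ from slots to small cycles is the
\emph{arrangement}. A star is determined up to conjugation by $(\alpha,x)$,
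and every pair $(\alpha,x)$ with distinct roots occurs.

\subsection{Shifts}

Suppose that $h_i$ directly follows $g$. The square of a Hurwitz move
conjugates both $g$ and $h_i$ by $gh_i$. Hence conjugating all the
\emph{other} entries by $(gh_i)^t$ gives an equivalent cactus. We call this
the \emph{shift by $t$ along $h_i$}.

Let $C_i$ be the orbit of $\langle g,h_i\rangle$ containing $H$. By
Lemma~\ref{L:tree} it is a cycle of $gh_i$. As a cyclic sequence, it is
obtained from $H$ by inserting, immediately before each $x\in H$ moved by
$h_i$, the other points of $C_i$ in the branch at $x$. For a branch
$(x_q,y_1,\dots,y_{r-1})$ of a star, the inserted interval consists of the
small cycles through $y_1,\dots,y_{r-1}$ in this order, the $k$-th one
starting at $y_k$. Every other cycle of $gh_i$ has length at most $m$. So
$(gh_i)^{m!}$ fixes every point outside $C_i$.

In a sorted cactus, the shift advances the roots of the other colours by $t$
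steps along $C_i$. If they all land on points of $H$ fixed by $h_i$, then the
result is sorted and has the same branches, in new positions.

\begin{lemma}\label{L:sort}
\begin{itemize}
\item[\rm(1)] Suppose that $h_i$ directly follows $g$. Let $N_1$ be the number
of points of $H$ moved by $h_i$, and $N_2$ the number of points of $C_i$ moved
by some $h_j$ with $j\ne i$. Then some shift along $h_i$ gives a cactus with
$N_1+N_2$ branches.
\item[\rm(2)] A cactus with the largest number of branches in its class is
sorted.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We need $N_2\le2m$ points to avoid the at most $2m$ points of $C_i$ that
lie outside $H$ or are moved by $h_i$. This excludes at most $4m^2<|C_i|$
residues of $t$.

(2) Suppose that a branch contains two colours, and let $h_i$ move its root.
Bring $h_i$ next to $g$ by Hurwitz moves that do not change $h_i$. Every
branch contributes at least $1$ to $N_1+N_2$, and this branch contributes at
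least $2$. Now apply (1).
\end{proof}

\subsection{Strategy of the proof}

\textit{Step 1: Lower bounds.} We construct a sign in each of the cases (I)
and (II), and show that both values occur (Section~\ref{S:signs}).

\textit{Step 2: Moving branches.} A shift translates all branches of one
colour together. To separate them, we first push some of them off the hub onto
branches of another colour, and then shift (Section~\ref{S:moves}).

\textit{Step 3: The normal form.} We make the roots as independent as
possible. The result is a star in general position, unless the cactus has a
rotational symmetry, in which case it is decomposable
(Section~\ref{S:stars}).

\textit{Step 4: Counting.} The classes of stars in general position are
bounded in number by the order of an explicit abelian group, which is at most
two (Section~\ref{S:proof}).

\section{Decomposable polynomials and the two signs}\label{S:signs}

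If $d>1$ divides all parts of $\lambda$, then the polynomial is a $d$-th power
plus a constant, and so it is decomposable. For the rest of the paper we
assume that the parts of $\lambda$ have greatest common divisor $1$.

\begin{lemma}\label{L:dec}
If a polynomial with our passport is decomposable, then $\lambda$ has a
repeated part, and the cactus is centralised by a permutation that rotates $H$
non-trivially.
\end{lemma}

\begin{proof}
Write $P=P_1\circ P_2$ with degrees $n_1,n_2\ge2$. We may assume that $P$
vanishes to order $a$ at $0$ and that $P_2(0)=0$. Then $a=a_1a_2$, where $a_k$
is the order of $P_k$ at $0$. We have $m\ge(n_1-a_1)n_2$ and
$m\ge n_1(n_2-a_2)$. Since $n>m^2$, either $a_1=n_1$ or $a_2=n_2$. In the
first case $n_1$ divides all parts of $\lambda$, which is excluded. In the
second case $P$ is a polynomial in $z^{n_2}$. Its non-zero roots then come in
groups of equal multiplicity, and $z\mapsto e^{2\pi i/n_2}z$ induces the
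required permutation.
\end{proof}

\begin{proposition}\label{P:lower}
There is an indecomposable polynomial with our passport. If the parts of
$\lambda$ are distinct and {\rm(I)} or {\rm(II)} holds, then there are at
least two topological types of them.
\end{proposition}

\begin{proof}
A star with consecutive roots is indecomposable by Lemma~\ref{L:dec}. Now
suppose that the parts of $\lambda$ are distinct. By the same lemma, all cacti
with our passport are indecomposable.

Assume (I). Regard the points as a basis of $\Q^n$. For a cycle
$(v_0,\dots,v_{r-1})$ of odd length, the element
$(v_1-v_0)\wedge\dots\wedge(v_{r-1}-v_0)$ has even degree and does not depend
on the starting point. Let $\nu(h_i)$ be the product of these elements over
the cycles of $h_i$. It spans the top exterior power of the image of $h_i-1$.
Let $\pi$ be the linear map sending each point to the cycle of $g$ that
contains it. List the small cycles as $L_1,\dots,L_\ell$ by increasing length,
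and define $\varepsilon\in\Q$ by
\[
 \pi\bigl(\nu(h_1)\wedge\dots\wedge\nu(h_s)\bigr)
 =\varepsilon\,(L_1-H)\wedge\dots\wedge(L_\ell-H).
\]
This number is invariant under simultaneous conjugation, and does not depend
on the order of the entries. A Hurwitz move conjugates one entry by another or
by its inverse, and there are three cases.
\begin{itemize}
\item If $h_i$ is conjugated by $h_j^{\pm1}$, then $\nu(h_i)\wedge\nu(h_j)$ is
unchanged, because $h_j$ is the identity modulo the image of $h_j-1$.
\item If $h_i$ is conjugated by $g^{\pm1}$, then $\pi(\nu(h_i))$ is unchanged.
\item Conjugating $g$ by $h_j^{\pm1}$ amounts to conjugating all the $h_i$ by
$h_j^{\mp1}$, which is covered by the first case.
\end{itemize}
So $\varepsilon$ is an invariant of the class. For a star it equals $\pm1$,
and it changes sign when two small cycles exchange slots.

Assume (II) but not (I). All entries lie in $A_n$, and so does their product
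$z$. Both $g$ and $z$ have distinct odd cycle lengths, so their centralisers
lie in $A_n$. Fix $g_0$ and $z_0$ of the same cycle types as $g$ and $z$. If
$g^u=g_0$ and $z^v=z_0$, then $\operatorname{sgn}(uv)$ depends only on the
cactus. It is invariant under simultaneous conjugation. It is also invariant
under Hurwitz moves, which fix $z$ and conjugate $g$ by even permutations.

Take a star and a branch $p$ with $r_p$ even such that $x_p+1$ is not a root.
Then $\omega_p$ is odd. Replacing $x_p$ by $x_p+1$ fixes $g$. In the cyclic
sequence $z$, it moves the point $x_p$ past an interval of $\omega_p$ points.
So it conjugates $z$ by a cycle of even length, and the sign changes.
\end{proof}

\section{Moving the branches}\label{S:moves}

\subsection{Generic positions}

\begin{convention}\label{C:seq}
In the remaining sections we consider sequences of cacti with $m$ fixed and
$a\to\infty$, and we suppress the index. We pass to subsequences whenever
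convenient, so that all data ranging over a bounded set, including
$a\bmod m!$, are constant. Assertions are meant for large $a$, and $O(1)$
denotes a bounded quantity. Two elements of $\Z/a$ are \emph{far apart} if
their distance tends to infinity.
\end{convention}

A \emph{form} is a linear form on $\Q^B$ with integer coefficients.

\begin{definition}
Let $V$ be a subspace of $\Q^B$. A position vector $x$ is \emph{$V$-generic}
if $\psi(x)$ is far from $0$ for every form $\psi$ that does not vanish on
$V$. It is \emph{generic} if this holds for $V=\Q^B$. An element
$\tau\in\Z/a$ is \emph{independent of $x$} if $k\tau+\psi(x)$ is far from $0$
for every integer $k\ne0$ and every form $\psi$.
\end{definition}

Independent elements exist by a diagonal argument, since finitely many
conditions with a fixed distance exclude only boundedly many values of $\tau$.
If $x$ is $V$-generic and $\tau$ is independent of $x$, then
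\begin{equation}\label{E:gen}
 x+\tau\one_F+O(1)\quad\text{is $(V+\Q\one_F)$-generic.}
\end{equation}

Consider a sorted cactus. Since $|C_i|=a+O(1)$, a shift along $h_i$ followed
by a conjugation by a power of $g$ replaces $x$ by
\begin{equation}\label{E:colour}
 x+\tau\chi_i+O(1),
\end{equation}
provided that in this vector the roots of colour $i$ are far from the other
roots. If this is already so for $x$ and $\tau$ is bounded, then there is no
error term.

\subsection{Carrying}

\begin{definition}
Let $i\ne j$ be colours in a sorted cactus, and let $0\le t<|C_i|$. The set of
branches $p$ of colour $j$ such that $x_p^{(gh_i)^t}\notin H$ is called a
\emph{catch}, if it is non-empty. If $x_p^{(gh_i)^t}$ lies in the branch $q$,
we say that $p$ is \emph{caught on $q$}. In that case $t=x_q-x_p+O(1)$.
\end{definition}

Given such $i,j,t$ and an integer $\tau'$, we perform four steps.
\begin{itemize}
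\item[(C1)] Order the entries as $(g,h_i,h_j,\dots)$, and shift by $t+1$ along
$h_i$.
\item[(C2)] Apply a Hurwitz move to obtain $(g,h_j',h_i,\dots)$, where
$h_j'=h_j^{(gh_i)^tg}$.
\item[(C3)] Shift by $\tau'$ along $h_j'$.
\item[(C4)] Apply the move inverse to (C2), and shift by $-(t+1)$ along the
entry of colour $i$.
\end{itemize}
After (C2), each caught branch is attached to a small cycle in a branch of
colour $i$. The other branches of colour $j$ are attached to $H$. So the cycle
$C_j'$ of $gh_j'$ containing $H$ consists of $H$ and the branches of colour
$j$ that are not caught.

\begin{lemma}\label{L:carry}
Consider a sorted cactus in which roots of different colours are far apart.
Let $F$ be a catch, and let $\tau$ be independent of $x$. Then the cactus is
equivalent to a sorted cactus with the same branches and with position vector
$x+\tau\one_F+O(1)$.
\end{lemma}

\begin{proof}
Choose a multiple $\tau'$ of $m!$ that is within $O(1)$ of the representative
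of $\tau$ in $[0,a)$. Then $(gh_j')^{\tau'}$ fixes every point outside $C_j'$.
The points of $C_j'$ moved by colours other than $j$ lie in $H$, and (C3)
advances them by $\tau+O(1)$. Since $t$ is the value of a form at $x$ up to
$O(1)$, they land far from the roots of the uncaught branches of colour $j$.
Everything attached to a small cycle in a branch of colour $i$ stays attached
there.

Step (C4) moves the attaching point of every branch not of colour $i$ back by
$t+O(1)$. So an uncaught branch $p$ of colour $j$ ends at $x_p+O(1)$, and
every other branch $p$ ends at $x_p+\tau+O(1)$. Roots of different colours are
again far apart, so the result is sorted and has the same branches. Finally,
subtract $\tau\one_B$, and add $\tau\chi_j$ by \eqref{E:colour}.
\end{proof}

In a generic star, suppose that $p$ is caught on $q$ and that a second branch
$p'$ lands at bounded distance from a branch $q'$ of colour $i$. Then
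$x_{p'}-x_{q'}-x_p+x_q$ is bounded, which is impossible. So every singleton
$\{p\}$ is a catch. In this case we need an exact version of the lemma.

\begin{lemma}\label{L:exact}
In a generic star, let $p$ be a branch and $L$ a small cycle in a branch of
another colour. Put
\[
 \theta=\gcd\Bigl(|L|+\omega_p,\ a+\sum_{p'}\omega_{p'}\Bigr),
\]
where $p'$ runs over the other branches with the colour of $p$. Then the stars
$(\alpha,x)$ and $(\alpha,x+\theta\one_{\{p\}})$ are equivalent.
\end{lemma}

\begin{proof}
Choose $t$ with $x_p^{(gh_i)^t}\in L$. After (C2), the cycle of $gh_j'$
containing $L$ has length $|L|+\omega_p$, and
$|C_j'|=a+\sum_{p'}\omega_{p'}$. Choose $\tau'$ divisible by the first number
and congruent to $\theta$ modulo the second. Then $(gh_j')^{\tau'}$ fixes the
cycle containing $L$ pointwise, and merely rotates the other small cycles
outside $C_j'$. As $\theta\le m$, step (C3) advances the roots of the colours
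other than $j$ by exactly $\theta$, and $p$ stays attached where it was.

In (C4), each root passes the same branches of colour $i$ as in (C1). So the
branches $p'$ return to their original positions, and all other branches are
advanced by $\theta$. Now subtract $\theta\one_B$ and add $\theta\chi_j$.
\end{proof}

\subsection{Exchanging small cycles}\label{SS:exchange}

In a star, let $q=(x_q,y_1,\dots,y_{r-1})$ have colour $i$, and put $y_r=x_q$.
Let $p=(x_p,u_1,\dots,u_{e-1})$ have colour $j\ne i$, and let
$1\le k\le r-1$. The \emph{exchange of $p$ with slot $k$ of $q$} consists of
three steps.
\begin{itemize}
\item[(E1)] Order the entries as $(g,h_i,h_j,\dots)$. Shift along $h_i$ by the
least $t>0$ that takes $x_p$ to $y_{k+1}$.
\item[(E2)] Conjugate the entries of colours $i$ and $j$ by the inverse of
their product. This is the square of a Hurwitz move.
\item[(E3)] Shift by $-t$ along the new entry of colour $i$.
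\end{itemize}
Suppose that after (E1) the cycles $q$ and $p$ meet no other cycle of colour
$i$ or $j$. Their product is the cycle
$(y_{k+1},\dots,y_r,y_1,\dots,y_k,u_1,\dots,u_{e-1})$, and (E2) replaces each
point by its predecessor in this cycle. Therefore
\begin{equation}\label{E:exch}
 \text{$y_k$ is replaced by $u_{e-1}$ in $q$, and $p$ becomes }
 (u_{e-1},y_k,u_1,\dots,u_{e-2}).
\end{equation}
Let $L$ and $M$ be the small cycles through $y_k$ and $u_{e-1}$. Then $M$
enters slot $k$ of $q$, while $L$ enters the first slot of $p$ and the other
small cycles of $p$ move up by one slot. After (E2), the branch $p$ is
attached at the first point of the interval $M$ of $C_i$.

\begin{lemma}\label{L:exchange}
In a generic star, the exchange permutes the arrangement by the $r_p$-cycle
formed by slot $k$ of $q$ and the slots of $p$. It changes the position vector
by
\[
 -|L|\,\one_{\{p\}}+(|M|-|L|)\,\one_U ,
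\]
where $U$ is the set of branches not of colour $i$ whose roots lie strictly
between $x_p$ and $x_q$ in the direction of $g$.
\end{lemma}

\begin{proof}
By genericity, only $p$ lands near a branch of colour $i$ in (E1), so
\eqref{E:exch} applies. Measured along $C_i$ from the start of the interval of
$q$, the attaching point of $p$ moves back by $|L|$ in (E2). So $p$ ends at
$x_p-|L|$. Any other root not of colour $i$ passes the same branches in (E1)
and in (E3), and it passes $q$ exactly when it belongs to $U$. Only the weight
of $q$ has changed among the branches of colour $i$, and it has changed by
$|M|-|L|$.
\end{proof}

\section{Reduction to generic stars}\label{S:stars}

Fix a sequence of classes of indecomposable cacti. In each class choose a
cactus with the largest number of branches. It is sorted, by
Lemma~\ref{L:sort}. By \eqref{E:gen} and \eqref{E:colour}, we may assume that
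its position vector is $V$-generic for some $V$ containing
$\chi_1,\dots,\chi_s$.

Among all such choices, along all subsequences, take one for which $\dim V$ is
largest, and call it \emph{extremal}. Lemma~\ref{L:carry} and \eqref{E:gen}
show that
\begin{equation}\label{E:catch}
 \one_F\in V\quad\text{for every catch $F$ of an extremal cactus.}
\end{equation}
Write $p\approx p'$ if $v_p=v_{p'}$ for all $v\in V$, and let $[p]$ be the
class of $p$. Equivalent branches have the same colour.

\begin{lemma}\label{L:sym}
An extremal cactus has the following properties.
\begin{itemize}
\item[\rm(1)] If $p\approx p'$ and $i$ is not their colour, then the rotation
of $C_i$ taking $x_p$ to $x_{p'}$ preserves $H$.
\item[\rm(2)] There is a subgroup $T$ of $\Z/a$ whose translations permute the
roots and preserve weights, and whose orbits on $B$ are the classes $[p]$.
Distinct roots are far apart.
\item[\rm(3)] $V$ consists of all vectors that are constant on these classes.
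\item[\rm(4)] Let $q,q'$ have colour $i$, and let $p,p'$ have other colours.
If $x_{p'}-x_{q'}=x_p-x_q+O(1)$, then $p'\approx p$ and $q'\approx q$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By \eqref{E:catch}, a catch contains both $p$ and $p'$ or neither. So, for
every $t$, the point $x_p^{(gh_i)^t}$ lies in $H$ if and only if
$x_{p'}^{(gh_i)^t}$ does.

(2) The rotation in (1) acts on $H$ as the translation by
$\delta=x_{p'}-x_p$, and it permutes the inserted intervals. So for every
branch $q$ of colour $i$ there is a branch $q'$ of the same colour and weight
with $x_{q'}=x_q+\delta$. The form $x_{q'}-x_q-x_{p'}+x_p$ is zero at $x$, so
it vanishes on $V$. Hence $q\approx q'$. Applying the same argument to the
pair $q,q'$ gives this conclusion for the colour of $p$ as well.

Let $T$ be the set of all $\delta$ that translate every root to the root of an
equivalent branch of the same weight. This is a group, and we have shown that
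it is transitive on each class. As $|T|\le m$, distinct equivalent roots are
far apart. Inequivalent roots are far apart by $V$-genericity.

(3) Choose $v\in V$ taking different values on different classes, and choose
colours $i\ne j$. Let $p$ maximise $v$ among the branches of colour $j$, and
let $q$ minimise $v$ among those of colour $i$. Consider a catch in which $p$
is caught on $q$. If $p'$ is caught on $q'$, then the form
$x_{p'}-x_{q'}-x_p+x_q$ is bounded at $x$, so it vanishes on $v$. This forces
$p'\approx p$. Thus the catch is $[p]$, and $\one_{[p]}\in V$.

Now let $q$ be any branch not of colour $j$, and consider a catch in which $q$
is caught on $p$. If $q'$ is caught on $p'$, then the same form vanishes on
$V$. Evaluating it on $\one_{[p]}$ gives $p'\approx p$, and then $q'\approx q$.
So $\one_{[q]}\in V$. Exchanging the roles of the two colours gives the
remaining classes of colour $j$.

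(4) The corresponding form vanishes on $V$. Evaluate it on $\one_{[p]}$ and on
$\one_{[q]}$.
\end{proof}

\begin{proposition}\label{P:star}
An extremal cactus is a star.
\end{proposition}

\begin{proof}
Suppose that a small cycle $L$ contains two points $y,y'$ moved by $h_i$.
Choose a branch $p$ of colour $j\ne i$ and an integer $t$ with
$x_p^{(gh_i)^t}\in L$. Perform (C1) and (C2). By Lemma~\ref{L:sym}, the caught
branches lie on distinct branches of colour $i$, and the roots of the
remaining colours stay on $H$, far from the roots of colour $i$.

Let $D$ be the cycle of $gh_j'$ containing $L$. Then $L$ is a proper interval
of $D$, so no non-trivial rotation of $D$ preserves it. Hence some power of
$gh_j'$ takes exactly one of $y,y'$ into $L$. Perform (C3) with an exponent
$\tau'$ that is congruent to the exponent of this power modulo $m!$, and is
within $O(1)$ of an element independent of $x$. Let $h_i'$ be the new entry of
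colour $i$, and let $C_i'$ be the orbit of $\langle g,h_i'\rangle$ containing
$H$. The roots of the colours other than $j$ land on $H$, far from the roots
of the uncaught branches of colour $j$.

We claim that each caught branch $p'$ has a point in $C_i'$ that is moved by
$h_j'$. Let $L'$ be the small cycle on which it was caught, and let $D'$ be
the cycle of $gh_j'$ containing $L'$. Consider the path of cycles of $h_i$ and
small cycles leading from $H$ to $L'$. Its intermediate small cycles are
cycles of $gh_j'$, so they are preserved in (C3). Hence the conjugated path
leads from $H$ to some small cycle in $D'$. Every small cycle in $D'$ contains
a point moved by $h_j'$, which proves the claim.

Now bring $h_i'$ next to $g$, conjugating $h_j'$ by $h_i'$. This conjugation
preserves $C_i'$. In Lemma~\ref{L:sort}(1), every original branch contributes
at least $1$ to $N_1+N_2$. So a shift along $h_i'$ gives a cactus with the
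largest possible number of branches, and this cactus is sorted. In particular,
every point moved by $h_i'$ lies in $C_i'$.

But the images of $y$ and $y'$ are moved by $h_i'$, and they lie in different
cycles of $g$ inside $D$. These two cycles lie in one orbit of
$\langle g,h_j'\rangle$ and also in one orbit of $\langle g,h_i'\rangle$. This
contradicts Lemma~\ref{L:tree} for the cactus obtained after (C3).
\end{proof}

\begin{proposition}\label{P:generic}
An extremal cactus is a generic star.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:sym}(3) and Proposition~\ref{P:star}, it suffices to prove
that $T=0$. Let $p\approx p'$, and let $q$ have a different colour $i$. Let
$q'$ be the branch with root $x_q+x_{p'}-x_p$. Perform the exchange of $p$
with the last slot of $q$.

Translations by $T$ extend to rotations of $C_i$. So (E1) takes the root of
each translate of $p$ to the root of the corresponding translate of $q$. By
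Lemma~\ref{L:sym}(4), no other root lands near a branch of colour $i$. Thus
\eqref{E:exch} applies to each of these pairs, and the exchange gives a star
with position vector $x+O(1)$. This star is again extremal, with the same $V$.

Let $M$ and $M'$ be the small cycles that were in the last slots of $p$ and
$p'$. After (E2), these two branches are attached $|M|$ steps before $x_q$ and
$|M'|$ steps before $x_{q'}$ on the new cycle $C_i$. Apply
Lemma~\ref{L:sym}(1) to the new star. Since rotations of $C_i$ commute with
(E3), the rotation taking the first attaching point to the second preserves
$H$. It therefore takes $x_q$ to a root of colour $i$ at bounded distance from
$x_{q'}$, which must be $x_{q'}$. Hence $|M|=|M'|$.

The exchange has moved the remaining small cycles of $p$ and $p'$ up by one
slot, and we can repeat it. It follows that, in the original star, the small
cycles of $p$ and $p'$ have equal lengths slot by slot, counting from the last
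slot until one of the two branches is exhausted. Since
$\omega_p=\omega_{p'}$, both are exhausted together.

Therefore the action of $T$ on $H$ extends to an action on all $n$ points that
commutes with $g$ and with every $h_i$. Its orbits are blocks of size
$|T|\le m<n$. The cactus is indecomposable, so $T=0$.
\end{proof}

\section{The proof of the main theorem}\label{S:proof}

\subsection{Permutations of the slots}

Let $G$ be the group of permutations of the $\ell$ slots generated by the
cycles in Lemma~\ref{L:exchange}.

\begin{lemma}\label{L:group}
We have $G=A_\ell$ if all $r_p$ are odd, and $G=S_\ell$ otherwise. If there
are at least three branches, then $[G,G]=A_\ell$.
\end{lemma}

\begin{proof}
The case $\ell=2$ is clear. If $\ell\ge3$, choose a colour $j$ such that the
other colours have at least two slots in total. Let $\sigma\ne\sigma'$ be two
of these slots, and let $p$ have colour $j$. The quotient of the generators
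given by $(p,\sigma)$ and $(p,\sigma')$ is a $3$-cycle through $\sigma$,
$\sigma'$ and a slot of $p$. Conjugating it by powers of the first generator
gives $3$-cycles through $\sigma'$ and each slot of $p$. As $p,\sigma,\sigma'$
vary, the supports of these $3$-cycles form a connected cover of the slots. So
they generate $A_\ell$.

The generators given by $p$ are even exactly when $r_p$ is odd. Finally, if
$G=A_\ell$ and there are at least three branches, then $\ell\ge6$, so $G$ is
perfect.
\end{proof}

\subsection{Comparing generic stars}

\begin{proof}[Proof of Theorem A]
By Section~\ref{S:signs}, it remains to prove the upper bounds. Suppose that
they fail for a fixed $m$ and arbitrarily large $n$. We obtain a sequence of
passports, each with three inequivalent indecomposable cacti, or with two if
the theorem predicts one type. We use Convention~\ref{C:seq}.

By Proposition~\ref{P:generic}, we may assume that these cacti are generic
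stars. We identify their entries $g$, and we identify their sets of branches
with one set $B$, respecting colours and cycle lengths $r_p$. Choose a vector
$y$ whose coordinates are successively independent of the position vectors of
all these stars and of the earlier coordinates of $y$. Applying
Lemma~\ref{L:carry} to one branch at a time, we move each star to a position
$y+v$ with $v\in\Z^B$ bounded, and hence constant.

Write $(\alpha,v)$ for the star with arrangement $\alpha$ and position vector
$y+v$. Let $\sim$ be the equivalence relation on these pairs generated by
three kinds of moves:
\begin{itemize}
\item adding $\chi_i$ to $v$;
\item adding $\theta\one_{\{p\}}$ to $v$, as in Lemma~\ref{L:exact};
\item the exchanges of Lemma~\ref{L:exchange}.
\end{itemize}
Related pairs give equivalent cacti for large $a$. The sets $U$ in
Lemma~\ref{L:exchange} depend only on the cyclic order of the $y_p$. So all
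these moves commute with translations of $v$. Consequently
\[
 \Lambda=\{v\in\Z^B:(\alpha,0)\sim(\alpha,v)\}
\]
is a subgroup, and it depends only on the $G$-orbit of $\alpha$.

If $|B|=2$, then the $\chi_i$ generate $\Z^B$, and the classes correspond to
the $G$-orbits of arrangements. By Lemma~\ref{L:group} there are at most two,
distinguished by the parity of $\alpha$, and there are two only in case (I).

Suppose that $|B|\ge3$. Let $b$ be the length of one small cycle, and let
$d\ge0$ be the greatest common divisor of the differences between lengths of
small cycles. Then $\gcd(a,b,d)=1$. The number $|L|+\omega_p$ in
Lemma~\ref{L:exact} is the total length of $r_p$ small cycles. Since
$r_p<\ell$ and $G\supseteq A_\ell$, every set of $r_p$ small cycles occurs in
this way within each $G$-orbit. Taking differences gives
$d\,\Z^B\subseteq\Lambda$. The same lemma then gives
\[
 (a+bn_p)\one_{\{p\}}\in\Lambda,\qquad
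 \text{where}\quad n_p=\sum_{p'}(r_{p'}-1)
\]
and $p'$ runs over the other branches with the colour of $p$.

Modulo $d$, an exchange involving $p$ as in Lemma~\ref{L:exchange} changes $v$
by $-b\one_{\{p\}}$, whatever the arrangement. So a commutator of two
sequences of exchanges does not change $v$ modulo $d$. By Lemma~\ref{L:group},
the class of $(\alpha,v)$ therefore depends only on $v$ and on the parity of
$\alpha$, that is, on an element of $\Z/2\oplus\Z^B$.

Write $\iota$ for the generator of $\Z/2$ and $u_p$ for $\one_{\{p\}}$. We
have shown that the class depends only on the image of this element in the
quotient $Q$ defined by the relations
\[
 d\,u_p=0,\qquad b\,u_p=(r_p-1)\iota,\qquad (a+bn_p)\,u_p=0,\qquad
 \sum_{p\text{ of colour }i}u_p=0 .
\]
The elements $au_p$, $bu_p$ and $du_p$ all lie in $\langle\iota\rangle$. Since
$\gcd(a,b,d)=1$, so does $u_p$. Hence $|Q|\le2$.

Suppose that $|Q|=2$. If $r_p$ is odd, then $bu_p=du_p=au_p=0$, so $u_p=0$. If
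$r_p$ is even, then $bu_p=\iota$, so $u_p=\iota$, the number $b$ is odd, and
$d$ is even. The last relation now says that each colour has an even number of
cycles of even length. If some $r_p$ is even, it follows that $n_p$ is odd,
and the third relation shows that $a$ is odd. Thus either all $r_p$ are odd,
which is (I), or all parts of $\lambda$ are odd and (II) holds.

Finally, for any $|B|$, suppose that two small cycles have the same length. An
element of the centraliser of $g$ interchanges them. This changes the parity
of $\alpha$ and fixes $v$, so there is only one class of cacti.

Hence our stars fall into at most two classes, and into one class unless the
parts of $\lambda$ are distinct and (I) or (II) holds. This contradicts their
choice, and the theorem follows.
\end{proof}

\end{document}
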